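\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{parag}[lemma]{}

\newcommand{\W}{\mathrm{W}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Ped}{\mathrm{Ped}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\col}[2]{\begin{pmatrix}#1\\ #2\end{pmatrix}}

\title{The classical Cuntz semigroup is hereditary}
\author{Claude}
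\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 46L08; Secondary 06F05, 16D40, 55R25}

\begin{document}

\begin{abstract}
We prove that the classical Cuntz semigroup $\W(A)$ of an arbitrary C*-algebra $A$ is a hereditary subset of $\Cu(A)$. This answers a question that had been settled under hypotheses such as stable rank one or finite radius of comparison. More precisely, a positive element of $A\otimes\K$ that is Cuntz subequivalent to an element of $M_n(A)$ is Murray--von Neumann equivalent to an element of $M_{2n}(A)$. The size $2n$ cannot be lowered, even if one only asks for Cuntz equivalence. We deduce that $\W(A)$ and $\Cu(A)$ are equivalent invariants for unital C*-algebras, and that membership in the Pedersen ideal is decided by the way-below relation. We also obtain the corresponding embedding theorems for Hilbert modules and for projective modules over any ring.
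\end{abstract}

\maketitle

\section{Introduction}

Comparison of positive elements is a basic tool in the structure theory of C*-algebras, and two ordered monoids are used to record it. The first one, $\W(A)$, goes back to the work of Cuntz on dimension functions \cite{Cun78}, and consists of the Cuntz classes of positive matrices of finite size over $A$. This is the invariant that distinguishes the algebras in Toms' counterexample to the Elliott conjecture \cite{Tom08}. The second one, $\Cu(A)$, was introduced by Coward, Elliott and Ivanescu \cite{CEI08}, and consists of the classes of all positive elements in the stabilization $A\otimes\K$. In terms of Hilbert modules, $\Cu(A)$ is built from the countably generated ones, and $\W(A)$ is the subset given by those that are topologically finitely generated.

The most basic question about the inclusion $\W(A)\subseteq\Cu(A)$ is whether it is \emph{hereditary}:
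\begin{quote}
If $x\leq y$ in $\Cu(A)$ and $y\in\W(A)$, does it follow that $x\in\W(A)$?
\end{quote}
The answer is positive for algebras of stable rank one, as follows from \cite[Theorem~3]{CEI08}; see also \cite{BPT08}. Blackadar, Robert, Tikuisis, Toms and Winter took up the question in \cite{BRTTW12}, and obtained a positive answer in the presence of a finite radius of comparison. Certain continuous fields are treated in \cite{ABPP14}. Heredity is also the hypothesis under which Antoine, Bosa and Perera \cite{ABP11} identify $\Cu(A)$ with a completion of the ordered monoid $\W(A)$. Without it, $\Cu(A)$ was known to be a completion of $\W(A)$ once the latter is given an auxiliary relation as additional data; see \cite[Theorem~3.2.8]{APT18}. To our knowledge the general question has remained open, and the purpose of this paper is to answer it.

Let us describe the difficulty. If $a\in(A\otimes\K)_+$ is Cuntz subequivalent to an element of $M_n(A)$, then each cut-down $(a-\ep)_+$ can be moved into $M_n(A)$. However, the moves for different values of $\ep$ are unrelated, and there is no reason for them to converge. In stable rank one, two consecutive moves can be matched by a unitary, and this is how the arguments in \cite{BPT08,CEI08} proceed. In general they cannot be matched inside $M_n(A)$. On the other hand, it is a familiar fact, which rests on the Halmos dilation \cite{Hal50}, that such a unitary exists after doubling the size of the matrices. Our observation is that one doubling suffices for the whole infinite process: at every stage, the element constructed so far lies in a unitary conjugate of $M_n(A)\oplus 0$, so the spare copy of $M_n(A)$ can be used again.

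\begin{thmintro}[\ref{thm:hereditary}]\label{thmA}
For every C*-algebra $A$, the semigroup $\W(A)$ is hereditary in $\Cu(A)$. More precisely, if $a\in(A\otimes\K)_+$ and $b\in M_n(A)_+$ satisfy $a\precsim b$, then there is $z\in A\otimes\K$ such that $z^*z=a$ and $zz^*\in M_{2n}(A)$.
\end{thmintro}

Theorem~\ref{thmA} turns an approximate relation into an exact factorization, and thus it gives information about ideals that are not closed. The most prominent of these is the Pedersen ideal $\Ped(A)$, the smallest dense ideal of $A$. Algebras with no proper dense ideals have been studied, for instance, in \cite{BC82} in the stable simple case and in \cite{EGLN20} in the $\sigma$-unital case. We show that the Pedersen ideal can always be read off from the Cuntz semigroup.

\begin{thmintro}[\ref{thm:ideals}, \ref{thm:pedersen}]\label{thmB}
Let $A$ be a C*-algebra. The order ideals of $\W(A)$ are in natural bijection with the two-sided ideals of $A$ that are unions of closed right ideals. Further,
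\[
\Ped(A)=\{x\in A : [xx^*]\ll y\text{ for some }y\in\Cu(A)\}.
\]
\end{thmintro}

It also follows that, for unital algebras, the two Cuntz semigroups carry the same information.

\begin{thmintro}[\ref{thm:equivalent}]\label{thmC}
Let $A$ and $B$ be C*-algebras. Every isomorphism $\W(A)\cong\W(B)$ of ordered monoids extends uniquely to an isomorphism $\Cu(A)\cong\Cu(B)$. If $A$ and $B$ are unital, then every isomorphism $\Cu(A)\cong\Cu(B)$ arises in this way.
\end{thmintro}

The loss of a factor of two in Theorem~\ref{thmA} is unavoidable. Cuntz equivalence is in general weaker than isomorphism of Hilbert modules (see \cite{BC09,RT11}), so to prove this one has to exclude all representatives of a Cuntz class at once. We do so with a cohomology class that vanishes on every compact set, but which is a power of a class that is detected on a compact set.

\begin{thmintro}[\ref{thm:sharp}]\label{thmD}
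There is a compact metrizable space $X$ such that, for every $n\geq2$, some class $x\leq n[1]$ in $\Cu(C(X))$ has no representative in $M_{2n-1}(C(X))$. For the algebra $M_2(C(X))$, the analogous statement holds for every $n\geq1$.
\end{thmintro}

Finally, Cuntz subequivalence was defined for countably generated projective modules over any ring by Antoine, Ara, Bosa, Perera and Vilalta \cite{AABPV25}, and Quingles \cite{Qui26} has shown that for a C*-algebra this recovers $\Cu(A)$. The relation amounts to the existence of a pure embedding if the ring is unit-regular or semilocal \cite{AABPV25} and, more generally, if it has stable rank one \cite{APQ26}. With two copies of the target, no hypothesis is needed.

\begin{thmintro}[\ref{cor:hilbert}, \ref{thm:rings}]\label{thmE}
\begin{enumerate}[{\rm (i)}]
\item If $H\precsim H'$ are countably generated Hilbert modules over a C*-algebra, then $H$ is isometrically isomorphic to a closed submodule of $H'\oplus H'$.
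\item If $P\precsim Q$ are countably generated projective modules over a ring, then $P$ is isomorphic to a pure submodule of $Q\oplus Q$.
\end{enumerate}
\end{thmintro}

Here is an outline of the paper. Section~\ref{sec:prelim} collects the standard facts that we need. In Section~\ref{sec:main} we prove Theorem~\ref{thmA} and part (i) of Theorem~\ref{thmE}. Theorems~\ref{thmB} and~\ref{thmC} are derived in Sections~\ref{sec:ideals} and~\ref{sec:invariants}, respectively. Section~\ref{sec:sharp} contains the construction behind Theorem~\ref{thmD}, and Section~\ref{sec:rings} deals with projective modules.

\section{\texorpdfstring{The semigroups $\W(A)$ and $\Cu(A)$}{The semigroups W(A) and Cu(A)}}\label{sec:prelim}

In this section we fix notation and state the properties of Cuntz comparison that will be used below.

\begin{parag}[Cuntz subequivalence]\label{par:cuntz}
Let $D$ be a C*-algebra. We write $D^+$ for the algebra obtained by adjoining a new unit to $D$ and, for $b\in D_+$, we write $\Her(b)=\ol{bDb}$. Every $x\in D$ can be written as $x=(xx^*)^{1/4}y$ with $y\in D$; see \cite[Section~1.4]{Ped79}. In particular $x\in\ol{xx^*D}$, and $xx^*\in\Her(b)$ if and only if $x\in\ol{bD}$.

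For $a,b\in D_+$, one writes $a\precsim b$ if $a=\lim_k r_k^*br_k$ for some sequence $(r_k)$ in $D$, and $a\sim b$ if $a\precsim b\precsim a$. The following facts can be found in \cite[Section~2]{Ror92} and \cite[Section~2]{APT11}.
\begin{enumerate}
\item[(C1)] One has $x^*x\sim xx^*$ for all $x\in D$, and $a\precsim b$ whenever $a\in\Her(b)_+$.
\item[(C2)] One has $a+b\precsim a\oplus b$ in $M_2(D)$.
\item[(C3)] If $\|a-b\|<\ep$, then $(a-\ep)_+\precsim b$.
\item[(C4)] One has $a\precsim b$ if and only if, for every $\ep>0$, there is $z\in D$ with $z^*z=(a-\ep)_+$ and $zz^*\in\Her(b)$.
\end{enumerate}
\end{parag}

\begin{parag}[The two Cuntz semigroups]\label{par:semigroups}
Let $\K$ denote the compact operators on $\ell^2$, with matrix units $e_{ij}$. Given a C*-algebra $A$, we regard $M_n(A)$ as the corner of $A\otimes\K$ determined by $1_n=\sum_{i\leq n}1\otimes e_{ii}$, and we put $M_\infty(A)=\bigcup_nM_n(A)$. Then
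\[
\Cu(A)=(A\otimes\K)_+/{\sim}\quad\text{and}\quad \W(A)=\{[a]:a\in M_\infty(A)_+\}\subseteq\Cu(A)
\]
are ordered monoids, with order induced by $\precsim$ and addition induced by $\oplus$. Cuntz subequivalence in a hereditary subalgebra agrees with that in the ambient algebra, so this is the usual $\W(A)$.

In a partially ordered set $S$, we write $x\ll y$ if every increasing sequence $(y_k)$ that has a supremum in $S$ with $y\leq\sup_ky_k$ satisfies $x\leq y_k$ for some $k$. By \cite{CEI08} (see also \cite[Section~4]{APT11}), the following hold in $\Cu(A)$.
\begin{enumerate}
\item[(S1)] Increasing sequences have suprema, and $\sup_k(x_k+y_k)=\sup_kx_k+\sup_ky_k$ for any two such sequences.
\item[(S2)] One has $[a]=\sup_k[(a-1/k)_+]$. Also, $x\ll[a]$ if and only if $x\leq[(a-\ep)_+]$ for some $\ep>0$.
\item[(S3)] If $x'\ll x$ and $y'\ll y$, then $x'+y'\ll x+y$.
\end{enumerate}

We record two easy consequences of (C1)--(C3). First, since $M_\infty(A)_+$ is dense in $(A\otimes\K)_+$, for every $a\in(A\otimes\K)_+$ and $\ep>0$ we have
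\begin{equation}\label{eq:cutdown}
(a-\ep)_+\precsim c\quad\text{for some }c\in M_\infty(A)_+.
\end{equation}
Second, if $b=(b_{ij})\in M_n(A)_+$, then $b=\sum_ib^{1/2}(1\otimes e_{ii})b^{1/2}$, and thus
\begin{equation}\label{eq:diagonal}
[b]\leq[b_{11}]+\dots+[b_{nn}].
\end{equation}
\end{parag}

\section{From approximate to exact comparison}\label{sec:main}

In this section we prove the main theorem. It is convenient to work with an arbitrary hereditary subalgebra $B$ of a C*-algebra $D$. We view $B^+$ as the subalgebra $B+\C1$ of $D^+$, so that $M_2(B^+)$ acts on columns of length two over $D$.

\begin{lemma}\label{lma:dilation}
Let $B$ be a hereditary subalgebra of a C*-algebra $D$. Let $v,w\in D$ be contractions with $vv^*,ww^*\in B$, and let $c\in D$ satisfy $v^*vc=c=w^*wc$. Then there is a unitary $U\in M_2(B^+)$ such that
\[
U\col{vc}{0}=\col{wc}{0}.
\]
\end{lemma}

\begin{proof}
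The contraction $s=wv^*$ belongs to $\ol{BDB}=B$. It satisfies $svc=wc$ and $s^*wc=vc$. Hence $(1-s^*s)vc=0$, and therefore $(1-s^*s)^{1/2}vc=0$. The Halmos dilation
\[
U=\begin{pmatrix}s&-(1-ss^*)^{1/2}\\ (1-s^*s)^{1/2}&s^*\end{pmatrix}
\]
is a unitary in $M_2(B^+)$, because $s(1-s^*s)^{1/2}=(1-ss^*)^{1/2}s$, and it has the stated property.
\end{proof}

\begin{theorem}\label{thm:doubling}
Let $B$ be a hereditary subalgebra of a C*-algebra $D$, and let $a\in D_+$. The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item For every $\ep>0$ there is $b\in B_+$ such that $(a-\ep)_+\precsim b$.
\item There are unitaries $V_k\in M_2(B^+)$ and elements $y_k\in D$ with $y_ky_k^*\in B$ such that the limit
\[
x=\lim_kV_k\col{y_k}{0}
\]
exists in norm and satisfies $x^*x=a$.
\end{enumerate}
Any $x$ as in {\rm (ii)} satisfies $xx^*\in M_2(B)$.
\end{theorem}

\begin{proof}
Assume (ii). Then $xx^*=\lim_kV_k(y_ky_k^*\oplus0)V_k^*$ belongs to $M_2(B)$. Also, $y_k^*y_k$ converges to $a$. Given $\ep>0$, it follows from (C3) and (C1) that $(a-\ep)_+\precsim y_k^*y_k\sim y_ky_k^*$ for large $k$. This proves (i) and the last assertion.

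Now assume (i). For $k\geq0$, put $\ep_k=2^{-k}$, and let $f_k$ be the continuous function that vanishes on $[0,\ep_{k+1}]$, equals $1$ on $[\ep_k,\infty)$, and is affine in between. The positive contractions $e_k=f_k(a)$ satisfy
\begin{equation}\label{eq:units}
e_me_k=e_k\quad\text{for }m>k,\qquad\text{and}\qquad\|(1-e_k)a^{1/2}\|\leq\ep_k^{1/2}.
\end{equation}

We first move each $e_k$ into $B$. By (i), there is $b\in B_+$ with $(a-\ep_{k+3})_+\precsim b$. Applying (C4) with $\ep=\ep_{k+3}$, we obtain $z_k\in D$ such that $z_k^*z_k=(a-\ep_{k+2})_+$ and $z_kz_k^*\in B$. Define a continuous function $g_k$ by
\[
g_k(t)=\Big(\frac{f_k(t)}{t-\ep_{k+2}}\Big)^{1/2}\ \text{ for }t\geq\ep_{k+1},\qquad g_k(t)=0\ \text{ for }t\leq\ep_{k+1},
\]
and set $w_k=z_kg_k(a)$. Then $w_k^*w_k=e_k$. Moreover $w_kw_k^*\leq\|g_k(a)\|^2z_kz_k^*$, and so $w_kw_k^*\in B$.

Next we make these moves compatible. For $k\geq1$, Lemma~\ref{lma:dilation} applies to $v=w_k$, $w=w_{k+1}$ and $c=e_{k-1}$, by \eqref{eq:units}. It gives a unitary $U_k\in M_2(B^+)$ with
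\[
U_k\col{w_ke_{k-1}}{0}=\col{w_{k+1}e_{k-1}}{0}.
\]
Define $V_1=1$ and $V_{k+1}=V_kU_k^*$, and consider the columns
\[
t_k=V_k\col{w_k}{0}\qquad(k\geq1).
\]
Then $t_k^*t_k=e_k$, so each $t_k$ is a contraction, and $t_{k+1}e_{k-1}=t_ke_{k-1}$. If $m>k$, then $e_{m-1}e_{k-1}=e_{k-1}$, whence
\[
t_{m+1}e_{k-1}=t_{m+1}e_{m-1}e_{k-1}=t_me_{m-1}e_{k-1}=t_me_{k-1}.
\]
Thus $t_me_{k-1}=t_ke_{k-1}$ for all $m\geq k$, and we get
\[
\|(t_m-t_k)a^{1/2}\|=\|(t_m-t_k)(1-e_{k-1})a^{1/2}\|\leq2\ep_{k-1}^{1/2}.
\]
Therefore $x=\lim_kt_ka^{1/2}$ exists, and
\[
x^*x=\lim_ka^{1/2}e_ka^{1/2}=a.
\]
The elements $y_k=w_ka^{1/2}$ satisfy $y_ky_k^*\leq\|a\|w_kw_k^*$, hence $y_ky_k^*\in B$. This establishes (ii).
\end{proof}

\begin{theorem}\label{thm:hereditary}
Let $A$ be a C*-algebra, and let $a\in(A\otimes\K)_+$ and $b\in M_n(A)_+$ satisfy $a\precsim b$. Then there is $z\in A\otimes\K$ such that
\[
z^*z=a\qquad\text{and}\qquad zz^*\in\Her(b\oplus b)\subseteq M_{2n}(A).
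\]
In particular, $\W(A)$ is a hereditary subset of $\Cu(A)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:doubling} to $D=A\otimes\K$ and $B=\Her(b)$. The entries $x_1,x_2$ of the resulting column satisfy $x_1^*x_1+x_2^*x_2=a$ and $x_ix_i^*\in\Her(b)$. Hence $x_i\in\ol{bD}$, and in particular $1_nx_i=x_i$.

Let $S=\sum_{i\leq n}1\otimes e_{n+i,i}$. Then $S^*S=1_n$, $1_nS=0$ and $b\oplus b=b+SbS^*$. The element $z=x_1+Sx_2$ satisfies $z^*z=a$ and lies in $\ol{(b\oplus b)D}$, so $zz^*\in\Her(b\oplus b)$. By (C1), we have $[a]=[zz^*]\in\W(A)$.
\end{proof}

\begin{parag}[Hilbert modules]\label{par:hilbert}
Let $H_A$ be the standard Hilbert $A$-module, whose algebra of compact operators is $A\otimes\K$. Every countably generated Hilbert $A$-module is isomorphic to $\ol{aH_A}$ for some $a\in(A\otimes\K)_+$. For the Cuntz subequivalence of Hilbert modules defined in \cite{CEI08}, one has $\ol{aH_A}\precsim\ol{bH_A}$ if and only if $a\precsim b$; see also \cite[Section~4]{APT11}.

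We say that a Hilbert module is \emph{$n$-generated} if it is the closure of a submodule generated by $n$ elements. If $c\in M_n(A)_+$, then $\ol{cH_A}$ is $n$-generated, by the columns of $c$. Conversely, a module with generators $\eta_1,\dots,\eta_n$ is isomorphic to $\ol{cH_A}$, where $c=(\langle\eta_i,\eta_j\rangle)\in M_n(A)_+$, through the map that sends $\eta_j$ to the $j$th column of $c^{1/2}$.
\end{parag}

\begin{corollary}\label{cor:hilbert}
Let $H$ and $H'$ be countably generated Hilbert modules over a C*-algebra $A$, and assume that $H\precsim H'$. Then $H$ is isometrically isomorphic to a closed submodule of $H'\oplus H'$. If $H'$ is $n$-generated, then $H$ is $2n$-generated.
\end{corollary}

\begin{proof}
Write $H=\ol{aH_A}$ and $H'=\ol{bH_A}$ with $a\precsim b$. By Theorem~\ref{thm:doubling}, there are $x_1,x_2\in\ol{b(A\otimes\K)}$ with $x_1^*x_1+x_2^*x_2=a$. The rule $a^{1/2}\xi\mapsto(x_1\xi,x_2\xi)$, for $\xi\in H_A$, preserves inner products, and thus extends to an isometric module map $H\to H'\oplus H'$.

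If $H'$ is $n$-generated, we may take $b\in M_n(A)$. With $z$ as in Theorem~\ref{thm:hereditary}, the rule $a^{1/2}\xi\mapsto z\xi$ identifies $H$ with $\ol{zH_A}=\ol{zz^*H_A}$, which is $2n$-generated.
\end{proof}

\section{Order ideals and the Pedersen ideal}\label{sec:ideals}

In this section, ideals of a C*-algebra are two-sided but not necessarily closed. We use Theorem~\ref{thm:hereditary} to determine which of them are described by Cuntz classes.

\begin{parag}[Order ideals and locally closed ideals]\label{par:ideals}
An \emph{order ideal} of $\W(A)$ is a hereditary submonoid. We call an ideal $I$ of $A$ \emph{locally closed} if $\ol{xA}\subseteq I$ for every $x\in I$, that is, if $I$ is a union of closed right ideals. Given a locally closed ideal $I$ of $A$ and an order ideal $J$ of $\W(A)$, we put
\[
J_I=\{[b]:b\in M_\infty(I),\ b\geq0\}\qquad\text{and}\qquad I_J=\{x\in A:[xx^*]\in J\}.
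\]

The set $I_J$ is a locally closed ideal. Indeed, it is closed under addition by (C1), (C2) and the inequality $(x+y)(x+y)^*\leq2(xx^*+yy^*)$. Further, if $y\in Ax$ or $y\in\ol{xA}$, then $yy^*\precsim xx^*$.
\end{parag}

\begin{theorem}\label{thm:ideals}
Let $A$ be a C*-algebra. The assignments $I\mapsto J_I$ and $J\mapsto I_J$ are mutually inverse, inclusion-preserving bijections between the locally closed ideals of $A$ and the order ideals of $\W(A)$.
\end{theorem}

\begin{proof}
Let $I$ be locally closed. We claim that, if $a\in M_k(A)$ and $b\in M_n(I)$ are positive and $a\precsim b$, then $a\in M_k(I)$.

To see this, put $h=b_{11}+\dots+b_{nn}\in I$. Since $b\leq n(h\otimes1_n)$, we have $\Her(b\oplus b)\subseteq M_{2n}(\ol{hAh})$. Let $z$ be as in Theorem~\ref{thm:hereditary}. As $z^*z\in M_k(A)$ and $zz^*\in M_{2n}(\ol{hAh})$, the element $z$ is a $2n\times k$ matrix with entries in $\ol{hA}\subseteq I$. Hence $a=z^*z\in M_k(I)$, as claimed.

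The claim shows that $J_I$ is an order ideal. It also shows that $[xx^*]\in J_I$ implies $xx^*\in I$, and then $x\in\ol{xx^*A}\subseteq I$. Thus $I_{J_I}\subseteq I$, and the other inclusion is clear.

Now let $J$ be an order ideal, and let $b\in M_n(A)_+$. If $b\in M_n(I_J)$, then $[b_{ii}]=[b_{ii}^2]\in J$ for all $i$, and so $[b]\in J$ by \eqref{eq:diagonal}. Conversely, if $[b]\in J$, then from $b_{ij}b_{ij}^*\leq(b^2)_{ii}\precsim b$ we get $b_{ij}\in I_J$ for all $i,j$. Therefore $J_{I_J}=J$.
\end{proof}

\begin{parag}[The Pedersen ideal]\label{par:pedersen}
Every C*-algebra $A$ has a smallest dense ideal $\Ped(A)$. It contains $f(c)$ whenever $c\in A_+$ and $f$ is a nonnegative continuous function that vanishes near $0$; see \cite[Section~5.6]{Ped79}. As $M_n(\Ped(A))$ is a dense ideal of $M_n(A)$, it contains $\Ped(M_n(A))$. Set
\[
\Cu(A)_\ll=\{x\in\Cu(A):x\ll y\text{ for some }y\in\Cu(A)\}.
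\]

If $x\ll[d]$, then (S2) and \eqref{eq:cutdown} give $\delta>0$ and $c\in M_\infty(A)_+$ with
\begin{equation}\label{eq:waybelow}
x\leq[(d-2\delta)_+]\ll[(d-\delta)_+]\leq[c].
\end{equation}
By Theorem~\ref{thm:hereditary} and (S3), it follows that $\Cu(A)_\ll$ is an order ideal of $\W(A)$.
\end{parag}

\begin{theorem}\label{thm:pedersen}
Let $A$ be a C*-algebra and let $x\in A$. Then $x\in\Ped(A)$ if and only if $[xx^*]\in\Cu(A)_\ll$.
\end{theorem}

\begin{proof}
Let $J=\Cu(A)_\ll$. By (S2), the ideal $I_J$ contains $(c-\ep)_+$ for all $c\in A_+$ and $\ep>0$. Thus it is dense, and $\Ped(A)\subseteq I_J$.

Conversely, let $x\in I_J$ and put $a=(xx^*)^{1/4}$. Since $x\in aA$, it suffices to show that $a\in\Ped(A)$. We have $[a]=[xx^*]\in J$. By \eqref{eq:waybelow} and (S2), there are $c\in M_n(A)_+$ and $\ep>0$ such that $a\precsim(c-\ep)_+$. Put $c'=c\oplus c$. Theorem~\ref{thm:hereditary} gives a column $z$ of length $2n$ over $A$ with
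\[
z^*z=a\qquad\text{and}\qquad zz^*\in\Her((c'-\ep)_+).
\]
Choose a nonnegative continuous function $f$ that vanishes near $0$ and equals $1$ on $[\ep,\infty)$. Then $f(c')z=z$, and $f(c')\in M_{2n}(\Ped(A))$. Therefore $a=z^*f(c')z\in\Ped(A)$.
\end{proof}

\begin{corollary}\label{cor:pedersen}
For a C*-algebra $A$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $A=\Ped(A)$.
\item $\W(A)=\Cu(A)_\ll$.
\end{enumerate}
If $A$ has a strictly positive element $h$, they are also equivalent to $[h]\in\Cu(A)_\ll$. If $A$ is simple, they hold precisely when $A$ is algebraically simple.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:pedersen}, condition (i) says that $[a]\in\Cu(A)_\ll$ for every $a\in A_+$. This is equivalent to (ii) by \eqref{eq:diagonal}, because $\Cu(A)_\ll$ is an order ideal of $\W(A)$. If $h$ is strictly positive, then $[a]\leq[h]$ for every $a\in A_+$. Finally, the nonzero ideals of a simple C*-algebra are exactly its dense ideals.
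\end{proof}

\section{Comparing the two invariants}\label{sec:invariants}

We now show that the ordered monoid $\W(A)$ determines $\Cu(A)$, and that the converse holds for unital algebras. The passage from heredity to the first of these statements is due to Antoine, Bosa and Perera \cite{ABP11}; we include the short argument. Part (i) of the next result was proved in \cite{BPT08} for algebras of stable rank one.

\begin{proposition}\label{prp:suprema}
Let $A$ be a C*-algebra.
\begin{enumerate}[{\rm (i)}]
\item Every increasing sequence in $\W(A)$ that is bounded above in $\W(A)$ has a supremum in $\W(A)$, which agrees with its supremum in $\Cu(A)$.
\item For $x,y\in\W(A)$, one has $x\ll y$ in $\W(A)$ if and only if $x\ll y$ in $\Cu(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): The supremum in $\Cu(A)$ is dominated by an element of $\W(A)$, so it belongs to $\W(A)$ by Theorem~\ref{thm:hereditary}.

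(ii): By (i), a supremum of an increasing sequence in $\W(A)$ is also its supremum in $\Cu(A)$. Hence $x\ll y$ in $\Cu(A)$ implies $x\ll y$ in $\W(A)$. Conversely, suppose that $x\ll[b]$ in $\W(A)$, where $b\in M_\infty(A)_+$. Since $[b]=\sup_k[(b-1/k)_+]$ in $\W(A)$, we get $x\leq[(b-1/k)_+]$ for some $k$. Thus $x\ll[b]$ in $\Cu(A)$ by (S2).
\end{proof}

\begin{theorem}\label{thm:equivalent}
Let $A$ and $B$ be C*-algebras. Every isomorphism of ordered monoids $\alpha\colon\W(A)\to\W(B)$ has a unique extension to an isomorphism of ordered monoids $\Cu(A)\to\Cu(B)$.

If $A=\Ped(A)$ and $B=\Ped(B)$, in particular if $A$ and $B$ are unital, then every isomorphism of ordered monoids $\Cu(A)\to\Cu(B)$ maps $\W(A)$ onto $\W(B)$.
\end{theorem}

\begin{proof}
By (S2), each element $[a]$ of $\Cu(A)$ is the supremum of a $\ll$-increasing sequence in $\Cu(A)_\ll\subseteq\W(A)$, namely $([(a-1/k)_+])_k$. For two $\ll$-increasing sequences $(x_k)$ and $(y_k)$, one has $\sup_kx_k\leq\sup_ky_k$ if and only if every $x_k$ is dominated by some $y_m$. The same statements hold for $B$. By Proposition~\ref{prp:suprema}(ii), both $\alpha$ and $\alpha^{-1}$ preserve the relation $\ll$ inherited from $\Cu(A)$ and $\Cu(B)$. It follows that
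\[
\bar\alpha(\sup_kx_k)=\sup_k\alpha(x_k),
\]
for $\ll$-increasing sequences $(x_k)$ in $\W(A)$, defines an order isomorphism from $\Cu(A)$ onto $\Cu(B)$. It is additive by (S1) and (S3), and it extends $\alpha$ by Proposition~\ref{prp:suprema}(i). Uniqueness holds because order isomorphisms preserve suprema.

Any order isomorphism $\Cu(A)\to\Cu(B)$ maps $\Cu(A)_\ll$ onto $\Cu(B)_\ll$, so the second statement follows from Corollary~\ref{cor:pedersen}. A unital C*-algebra has no proper dense ideals, and thus equals its Pedersen ideal.
\end{proof}

\begin{remark}
The normalized dimension functions on a unital C*-algebra $A$ are the states on $(\W(A),[1])$. Since $\W(A)=\{x\in\Cu(A):x\leq n[1]\text{ for some }n\}$, all of them, and not only the lower semicontinuous ones, are determined by $(\Cu(A),[1])$.
\end{remark}

\section{\texorpdfstring{The bound $2n$ is optimal}{The bound 2n is optimal}}\label{sec:sharp}

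In this section we prove Theorem~\ref{thmD}. We start from a vector bundle that is trivial over every compact set, but not globally. Bundles of this kind are a known source of Cuntz equivalent Hilbert modules that are not isomorphic; see \cite{RT11}. They do not suffice here, since such a bundle is Cuntz equivalent to a trivial one. We shall add a line subbundle, which makes the obstruction an invariant of the Cuntz class.

Vector bundles are complex, and cohomology is singular with integer coefficients. We refer to \cite{Hat02,Hus94} for the standard facts that we use.

\begin{parag}[The bundle $E$]\label{par:phantom}
Fix $n\geq1$. Let $Z$ be the mapping telescope of a sequence
\[
S^{2n-1}\longrightarrow S^{2n-1}\longrightarrow S^{2n-1}\longrightarrow\cdots
\]
of cellular maps of degree $2$. It is a countable, locally finite CW-complex of dimension $2n$, and hence a locally compact, separable, metrizable space. Each compact subset of $Z$ lies in a finite stage $Z_k$ of the telescope, and $Z_k$ is homotopy equivalent to $S^{2n-1}$.

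The reduced homology of $Z$ is $\Z[1/2]$, concentrated in degree $2n-1$. Since $\mathrm{Hom}(\Z[1/2],\Z)=0$, the universal coefficient theorem gives
\[
H^j(Z)=0\quad\text{for }0<j<2n,\qquad H^{2n}(Z)\cong\mathrm{Ext}(\Z[1/2],\Z)\cong\widehat{\Z}_2/\Z,
\]
where $\widehat{\Z}_2$ denotes the $2$-adic integers. An irrational $2$-adic integer yields a class $\xi\in H^{2n}(Z)$ of infinite order.

The sphere $S^{2n}$ is the $2n$-skeleton of a model for $K(\Z,2n)$. By cellular approximation, there is a map $g\colon Z\to S^{2n}$ that pulls a generator of $H^{2n}(S^{2n})$ back to $\xi$. By Bott periodicity, $S^{2n}$ carries a bundle of rank $n$ whose top Chern class is $(n-1)!$ times that generator. Let $E$ be its pullback along $g$. Then:
\begin{enumerate}
\item[(E1)] $E$ is a subbundle of $Z\times\C^N$ for some $N$.
\item[(E2)] $E$ is trivial over every compact subset of $Z$, because $g|_{Z_k}$ is null-homotopic for every $k$.
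\item[(E3)] $c_j(E)=0$ for $0<j<n$, and $c_n(E)=(n-1)!\,\xi\neq0$.
\end{enumerate}
\end{parag}

\begin{parag}[The projective bundle]\label{par:projective}
Now let $n\geq2$. Let $\pi\colon T\to Z$ be the bundle of lines in $E$, let $L\subseteq\pi^*E$ be the tautological line bundle, and put $h=c_1(L^*)$. The space $T$ is closed in $Z\times\C\mathrm{P}^{N-1}$, so it is locally compact, separable and metrizable. Fix a fibre $F\cong\C\mathrm{P}^{n-1}$ of $\pi$.

By the Leray--Hirsch theorem, $H^*(T)$ is a free $H^*(Z)$-module with basis $1,h,\dots,h^{n-1}$. In particular, $H^{2j}(T)=\Z h^j$ for $j<n$, and thus
\begin{equation}\label{eq:injective}
H^{2j}(T)\longrightarrow H^{2j}(F)\quad\text{is injective for }j<n.
\end{equation}
The bundle $\pi^*E\otimes L^*$ has a nowhere vanishing section, so its top Chern class $\sum_j\pi^*c_j(E)h^{n-j}$ is zero. By (E3) and the injectivity of $\pi^*$, we get
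\begin{equation}\label{eq:power}
h^n=-\pi^*c_n(E)\neq0.
\end{equation}
\end{parag}

\begin{lemma}\label{lma:obstruction}
Let $L'$ and $E'$ be bundles over $T$, of ranks $1$ and $n$ respectively. Assume that $L'|_F\cong L|_F$, that $E'|_F$ is trivial, and that $L'$ is isomorphic to a subbundle of $E'$. Then $E'$ is not isomorphic to a subbundle of $T\times\C^{2n-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:injective}, we have $c_1((L')^*)=h$ and $c_j(E')=0$ for $0<j<n$. Since $E'\otimes(L')^*$ has a nowhere vanishing section,
\[
0=c_n(E'\otimes(L')^*)=c_n(E')+h^n.
\]
Hence $c_n(E')\neq0$ by \eqref{eq:power}. If $E'\oplus G$ were trivial for some bundle $G$ of rank $n-1$, the Whitney formula would give $0=c_n(E')+c_n(G)=c_n(E')$, a contradiction.
\end{proof}

\begin{parag}[Range bundles]\label{par:range}
Let $Y$ be a metrizable space, and let $c\colon Y\to M_m(\C)_+$ be continuous and of constant rank. The ranges of the matrices $c(y)$ form a subbundle of $Y\times\C^m$, which we call the \emph{range bundle} of $c$.

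If $Y$ is compact, the nonzero eigenvalues of $c$ are bounded away from $0$, and thus $c$ is Cuntz equivalent to its range projection. For projections, Cuntz subequivalence is Murray--von Neumann subequivalence. Therefore, over a compact space, Cuntz equivalent elements of constant rank have isomorphic range bundles.
\end{parag}

\begin{theorem}\label{thm:sharp}
There is a compact metrizable space $X$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item For every $n\geq2$, there is $x\in\Cu(C(X))$ with $x\leq n[1]$ that is not the class of any element of $M_{2n-1}(C(X))_+$.
\item Let $A=M_2(C(X))$. For every $n\geq1$, there is $x\in\Cu(A)$ with $x\leq n[1_A]$ that is not the class of any element of $M_{2n-1}(A)_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\geq2$, let $T_n$ be the space in Paragraph~\ref{par:projective}. Let $X$ be the one-point compactification of the disjoint union of the spaces $T_n\times[0,1]$.

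(i): Fix $n\geq2$ and write $T=T_n$. Using (E1), for $t\in T$ let $p(t),q(t)\in M_N(\C)$ be the orthogonal projections onto $E_{\pi(t)}$ and $L_t$, respectively. Then $q(t)\leq p(t)$. Choose a strictly positive function $\rho\in C_0(T)$, and define $a\in M_N(C(X))_+$ by
\[
a(t,s)=\rho(t)\big(q(t)+s(p(t)-q(t))\big)\qquad\text{for }(t,s)\in T\times[0,1],
\]
and by $a=0$ on the rest of $X$. The range of $a(t,0)$ is $L_t$, and the range of $a(t,s)$ is $E_{\pi(t)}$ for $s>0$.

We first check that $a\precsim1_n$. Given $\ep>0$, the set $C=\{t\in T:\rho(t)\geq\ep\}$ is compact. By (E2), there is a continuous map $v\colon C\to M_{n\times N}(\C)$ with $v^*v=p$. Define $z=v(a-\ep)_+^{1/2}$ on $C\times[0,1]$, and $z=0$ elsewhere. This is continuous, since $(a-\ep)_+$ vanishes wherever $\rho\leq\ep$. We have $z^*z=(a-\ep)_+$ and $zz^*\in M_n(C(X))$. Thus $a\precsim1_n$ by (C4).

Suppose now that $a\sim b$ for some $b\in M_{2n-1}(C(X))_+$. Then $a$ and $b$ have the same rank at every point. In particular, $b(t,0)$ has rank $1$, and $b(t,s)$ has rank $n$ for $s>0$. The set
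\[
O=\{(t,s)\in T\times[0,1]:b(t,s)b(t,0)\neq0\}
\]
is open and contains $T\times\{0\}$. Choose a continuous function $\delta\colon T\to(0,1]$ whose graph lies in $O$. For instance, give $T\times[0,1]$ the maximum metric, and let $\delta(t)$ be the minimum of $1$ and half the distance from $(t,0)$ to the complement of $O$.

Let $L'$ and $E'$ be the range bundles over $T$ of the maps $t\mapsto b(t,0)$ and $t\mapsto b(t,\delta(t))$, respectively. Multiplication by $b(t,\delta(t))$ is a bundle map $L'\to E'$. It is nonzero on each fibre by the choice of $\delta$, so $L'$ is isomorphic to a subbundle of $E'$.

We apply Paragraph~\ref{par:range} to the restrictions of $a$ and $b$ to two compact subsets of $X$. From $F\times\{0\}$ we get $L'|_F\cong L|_F$. From $\{(t,\delta(t)):t\in F\}$ we get $E'|_F\cong(\pi^*E)|_F$, which is trivial. Since $E'$ is a subbundle of $T\times\C^{2n-1}$, this contradicts Lemma~\ref{lma:obstruction}. Hence $x=[a]$ is as required.

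(ii): Identify $\Cu(A)$ with $\Cu(C(X))$, so that $[1_A]=2[1]$. By (i), there is $x\leq2n[1]=n[1_A]$ with no representative in $M_{4n-1}(C(X))$. In particular, it has none in $M_{2n-1}(A)=M_{4n-2}(C(X))$.
\end{proof}

\begin{remark}
For a single value of $n$ in (i), the proof applies to the one-point compactification of $T_n\times[0,1]$, which has finite covering dimension. The case $n=1$ of (ii) shows that $\{[a]:a\in A_+\}$ need not be hereditary in $\Cu(A)$. We do not know whether the size $2n$ is also optimal among simple C*-algebras.
\end{remark}

\section{Projective modules}\label{sec:rings}

In this last section we give the algebraic form of Theorem~\ref{thm:doubling}. The Halmos dilation is replaced by a product of two invertible matrices, as in the Whitehead lemma.

\begin{parag}[Cuntz subequivalence of projective modules]\label{par:rings}
Let $R$ be a unital ring, and let $P$ and $Q$ be countably generated projective right $R$-modules. Following \cite[Section~4]{AABPV25}, we write $P\precsim Q$ if the inclusion into $P$ of each finitely generated submodule of $P$ factors through $Q$. For a ring without unit, this relation is defined by passing to the unitization, so there is no loss in assuming that $R$ is unital.

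The factorizations can be taken to be defined on all of $P$. Indeed, let $P_0\subseteq P$ be finitely generated. By the dual basis lemma, there are a finitely generated submodule $P_0'\subseteq P$ and a homomorphism $\theta\colon P\to P_0'$ that fixes $P_0$ pointwise. If $P\precsim Q$, we factor the inclusion of $P_0'$ through $Q$ and precompose with $\theta$. This gives $\phi\colon P\to Q$ and $\psi\colon Q\to P$ such that $\psi\phi$ fixes $P_0$ pointwise.

Recall that a monomorphism of right modules is \emph{pure} if it remains injective after tensoring with any left module.
\end{parag}

\begin{theorem}\label{thm:rings}
Let $P$ and $Q$ be countably generated projective right modules over a ring $R$. If $P\precsim Q$, then there is a pure monomorphism $P\to Q\oplus Q$.
\end{theorem}

\begin{proof}
Write $P$ as an increasing union of finitely generated submodules $P_k$, $k\geq1$. Choose $\phi_k\colon P\to Q$ and $\psi_k\colon Q\to P$ such that $\psi_k\phi_k$ fixes $P_k$ pointwise. The endomorphisms $s_k=\phi_{k+1}\psi_k$ and $t_k=\phi_k\psi_{k+1}$ of $Q$ satisfy
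\[
s_k\phi_k(\xi)=\phi_{k+1}(\xi)\qquad\text{and}\qquad t_k\phi_{k+1}(\xi)=\phi_k(\xi)
\]
for all $\xi\in P_k$. Therefore the automorphism
\[
U_k=\begin{pmatrix}1&0\\ -t_k&1\end{pmatrix}\begin{pmatrix}s_k&-1\\ 1&0\end{pmatrix}=\begin{pmatrix}s_k&-1\\ 1-t_ks_k&t_k\end{pmatrix}
\]
of $Q\oplus Q$ maps $(\phi_k(\xi),0)$ to $(\phi_{k+1}(\xi),0)$ for all $\xi\in P_k$. Put $V_1=1$ and $V_{k+1}=V_kU_k^{-1}$. Then the formula
\[
\iota(\xi)=V_k\col{\phi_k(\xi)}{0}\qquad(\xi\in P_k)
\]
does not depend on $k$, and defines a homomorphism $\iota\colon P\to Q\oplus Q$.

Let $\sigma_k=(\psi_k,0)V_k^{-1}\colon Q\oplus Q\to P$. Then $\sigma_k\iota$ fixes $P_k$ pointwise. Given a left module $M$, every element of $P\otimes_RM$ is thus fixed by $\sigma_k\iota\otimes\mathrm{id}_M$ for large $k$. Hence $\iota\otimes\mathrm{id}_M$ is injective, and $\iota$ is a pure monomorphism.
\end{proof}

Here too the second copy is needed in full, even over commutative rings.

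\begin{example}\label{exa:rings}
For every $n\geq1$, there are a commutative unital ring $R$ and a countably generated projective module $P\precsim R^n$ that admits no pure monomorphism into $R^{2n-1}$.
\end{example}

\begin{proof}
Let $Z$ and $E$ be as in Paragraph~\ref{par:phantom}. Let $R=C_0(Z)^+$, and let $P$ be the module of compactly supported continuous sections of $E$. Choose real functions $\chi_j\in C_c(Z)$, $j\geq1$, with locally finite supports and $\sum_j\chi_j^2=1$. These functions, together with the maps given by multiplication by them, form a dual basis of the $R$-module $C_c(Z)$. By (E1), $P$ is a direct summand of $C_c(Z)^N$, so it is countably generated and projective.

The sections in a finitely generated submodule $P_0$ of $P$ are supported in a common compact set. Choose $\chi\in C_c(Z)$ equal to $1$ on this set and, by (E2), a trivialization $v$ of $E$ over the support of $\chi$. Then $\chi v\colon P\to R^n$ and $\chi v^{-1}\colon R^n\to P$ factor the inclusion of $P_0$. Thus $P\precsim R^n$.

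Suppose that $\iota\colon P\to R^{2n-1}$ is a pure monomorphism. For $z\in Z$, with corresponding maximal ideal $\mathfrak m_z$, evaluation identifies $P/P\mathfrak m_z$ with $E_z$. Hence $\iota$ induces injective linear maps $E_z\to\C^{2n-1}$. They depend continuously on $z$, because near each point $E$ has a frame consisting of elements of $P$. So $E\oplus G$ is trivial for a bundle $G$ of rank $n-1$. By (E3) and the Whitney formula, $0=c_n(E)+c_n(G)=c_n(E)\neq0$, a contradiction.
\end{proof}

\end{document}
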